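\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\M}{{\mathcal M}}

\title{Global continuation of planar flames below unit Lewis number:\\ a sharp threshold for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study planar flames of the thermo-diffusive model with one reaction and a nondecreasing reaction rate. Their uniqueness is classical for Lewis numbers $L\ge1$. For $L<1$ the profile equations lose their order structure, and examples with several flames are known. We prove that for $L\ge1/2$ every nondecreasing rate with an ignition temperature has exactly one flame, and that without an ignition temperature the admissible speeds form a half-line. Both statements fail for every $L<1/2$, the first one even for the Arrhenius law with a cut-off. If the ignition temperature is at least half of the flame temperature, the flame is unique for all $L$. The proof replaces comparison arguments by continuation, and rests on a nonlinear invariant region for the variational equation along a monotone flame.
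\end{abstract}

\section{Introduction and main results}

This paper deals with traveling fronts of the thermo-diffusive system
\begin{equation}\label{pde}
T_t=T_{xx}+Yf(T),\qquad Y_t=L^{-1}Y_{xx}-Yf(T),\qquad (t,x)\in\mathbb R^2 .
\end{equation}
Here $T$ is the reduced temperature, $Y$ is the concentration of the reactant and $L>0$ is the Lewis number. The reaction rate satisfies the following condition.

\medskip\noindent
{\bf (R)} The function $f:[0,\infty)\to[0,\infty)$ is nondecreasing. For some $\theta\in[0,1)$ it vanishes on $[0,\theta]$ and is positive and continuous on $(\theta,\infty)$. If $\theta=0$, then $f(T)/T$ is bounded on $(0,1]$.

\medskip
A positive $\theta$ is called the ignition temperature, and $f$ may jump there. A \emph{flame} is a nonnegative solution $(T,Y)(x+ct)$, $c>0$, whose profile is of class $C^1$, has locally Lipschitz derivatives, and satisfies
\[
(T,Y)(-\infty)=(0,1),\qquad (T,Y)(+\infty)=(1,0).
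\]
Flames that differ by a translation are identified.

Whether the mixture determines its burning velocity is one of the oldest questions about \eqref{pde}. For $L=1$ we have $Y=1-T$, and uniqueness goes back to Zeldovich \cite{Z}. With an ignition temperature, flames exist for every $L$ \cite{K,BNS}. For $L>1$ the profile equations preserve an order. In that case the flame is unique if $\theta>0$, and the speeds fill a half-line if $\theta=0$; see Kanel' \cite{K} and Marion \cite{M}.

The case $L<1$, that of a light reactant such as hydrogen, is different. Bachelis and Melamed \cite{BM} and Bonnet \cite{B} gave examples with more than one flame, so some restriction is needed. The positive results that we know concern special rates or limits. They include the high activation energy limit \cite{BNS}, the linear rate \cite{BN}, and the powers $f(T)=T^n$, for which Chen, Liu and Qi \cite{CLQ} proved that a minimal speed exists. The natural restriction is that the rate grows with temperature. As far as we know, it has not been decided for which $L<1$, if any, this is enough for uniqueness.

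We answer this question. Consider two alternative hypotheses:

\medskip\noindent
{\bf (L)} $L\ge 1/2$; \qquad\qquad {\bf (I)} $\theta\ge1/2$.

\begin{thm}\label{T1}
Assume {\bf (R)} with $\theta>0$, and either {\bf (L)} or {\bf (I)}. Then \eqref{pde} has exactly one flame. Its speed is a real-analytic function of $L$ on $[1/2,\infty)$, and on $(0,\infty)$ if {\bf (I)} holds.
\end{thm}

\begin{thm}\label{T2}
Assume {\bf (R)} with $\theta=0$, and {\bf (L)}. Then there is $c_*>0$ such that a flame with speed $c$ exists if and only if $c\ge c_*$. For each such $c$ it is unique.
\end{thm}

The number $1/2$ in {\bf (L)} cannot be lowered.

\begin{thm}\label{T3}
For every $L\in(0,1/2)$ there are $C^\infty$ rates satisfying {\bf (R)} such that
\begin{itemize}
\item[(i)] $\theta>0$ and \eqref{pde} has at least three flames with different speeds;
\item[(ii)] $\theta=0$ and the set of flame speeds is disconnected.
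\end{itemize}
\end{thm}

In view of \cite{BM,B}, non-uniqueness as such is not new. Our contributions are the uniqueness theorems for $L<1$, the exact threshold, and the fact that the Arrhenius law itself gives examples all the way up to this threshold (Theorem \ref{TA}). We do not claim that the constant in {\bf (I)} is optimal, and we do not study stability. No proof below depends on the works just cited.

We study the variational equation, as in the paper of Trofimchuk and Volpert \cite{TV} on bistable delayed equations, which builds on \cite{HL,GT}. They continue monotone waves in a parameter without a comparison principle. What makes this possible is a transversality condition, obtained from the variational equation along the wave. On the half-line where the adjoint solution may change sign, they use the exact one-sided solutions of the profile equation, normalised at a fixed level.

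Their setting resembles \eqref{pde} because the elimination of $Y$ produces a scalar equation with a distributed delay, whose delayed term has the non-monotone sign exactly when $L<1$; see \eqref{delay}. We use one-sided solutions normalised at a fixed level throughout the reaction zone. This leaves one scalar equation $\M=0$, and everything depends on the sign of its derivative with respect to the speed. In \cite{TV} the corresponding sign comes from a linear positivity argument. Here it comes from a region bounded by a parabola, which is invariant for the variational equation when $L\ge1/2$.

Section \ref{S2} contains applications. In Section \ref{S3} we construct the one-sided solutions and derive the variational equation. Its sign properties are established in Section \ref{S4}, and the theorems are proved in Section \ref{S5}.

\section{Two models}\label{S2}

\subsection{The Arrhenius law}
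In the usual normalisation, with Zeldovich number $Z>0$ and heat release parameter $h\in[0,1)$, this rate is
\begin{equation}\label{arr}
f(T)=\exp\Big(-\frac{Z(1-T)}{1-h(1-T)}\Big)\quad (T>\theta),\qquad f(T)=0\quad (T\le\theta),
\end{equation}
where $\theta\in(0,1)$. It satisfies {\bf (R)}. By Theorem \ref{T1}, for $L\ge1/2$ the flame is unique for all $Z$, $h$ and $\theta$. For smaller $L$ the answer depends on the cut-off.

\begin{thm}\label{TA}
Fix $L\in(0,1/2)$ and $h\in[0,1)$. For all sufficiently large $Z$, system \eqref{pde} with the rate \eqref{arr} has
\begin{itemize}
\item[(a)] exactly one flame if $\theta\ge e^{-Z/12}$;
\item[(b)] at least three flames for all $\theta$ in some nonempty open interval.
\end{itemize}
\end{thm}

The ignition temperatures found in (b) are very small. Up to powers of $Z$, they have the size $e^{-Z/(1-h)}$ of the uncut rate in the fresh gas.

\subsection{Autocatalytic reactions}
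System \eqref{pde} also describes an isothermal reaction in which $T$ is the concentration of an autocatalyst. Then $L$ is the diffusivity of the autocatalyst divided by that of the reactant. Theorem \ref{T2} applies to mixed-order and saturating kinetics.

\begin{cor}
Let $f\not\equiv0$ be a polynomial with nonnegative coefficients and $f(0)=0$, or let $f(T)=T^n/(1+bT^n)$ with $n\ge1$, $b\ge0$. If $L\ge1/2$, the speeds of the fronts of \eqref{pde} form a closed half-line, and each speed has one front.
\end{cor}

\section{Variational equation along the monotone flame}\label{S3}

Throughout, {\bf (R)} is assumed. We use the classical first-order form of the profile equations, cf. \cite{K,M}. Put
\[
s=-c(x+ct),\qquad \Lambda=c^{-2},\qquad S=1-T,\qquad \ell=1-\theta,\qquad k=\Lambda f(1-S).
\]
Thus $s=-\infty$ is the burnt side. A dot denotes $d/ds$. The profile equations are
\[
\ddot S+\dot S=kY=L^{-1}\ddot Y+\dot Y .
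\]
For a flame, the functions $\dot S+S$ and $L^{-1}\dot Y+Y$ are nondecreasing, have the same derivative and vanish at $-\infty$. Calling their common value $E$, we get
\begin{equation}\label{sys}
\dot E=kY,\qquad \dot S=E-S,\qquad \dot Y=L(E-Y),
\end{equation}
with $E,S,Y\to0$ as $s\to-\infty$ and $E(+\infty)=1$. Moreover $Y>0$. Indeed, a zero of $Y$ would be a zero of $E$, and $(E,Y)$ solves a linear system. Eliminating $Y$ gives the delay equation mentioned in the introduction:
\begin{equation}\label{delay}
\ddot S+\dot S=k\Big(LS+(1-L)\int_0^\infty Le^{-L\tau}S(s-\tau)\,d\tau\Big).
\end{equation}

By a \emph{one-sided solution} we mean a solution of \eqref{sys} on some interval $(-\infty,s_0)$ that tends to $0$ at $-\infty$ and has $Y>0$, $S<\ell$. For such a solution $\dot E>0$. We write
\[
p=E-S,\qquad D=S-Y,\qquad \gamma=E/Y,\qquad
\langle\varphi\rangle=\frac1{E(s)}\int_0^\infty\varphi(\tau)\dot E(s-\tau)\,d\tau .
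\]
The bracket is a mean with respect to a probability measure. By variation of constants,
\begin{equation}\label{rep}
p=E\langle e^{-\tau}\rangle,\qquad S=E\langle 1-e^{-\tau}\rangle,\qquad Y=E\langle 1-e^{-L\tau}\rangle .
\end{equation}
Hence $p>0$ and $\gamma>1$, both $S$ and $Y$ increase, and \emph{$k$ is nonincreasing in $s$}. Also $D$ has the sign of $1-L$. By the concavity of $1-e^{-\tau}$,
\begin{equation}\label{YS}
\min(1,L)\,S\le Y\le\max(1,L)\,S .
\end{equation}
From \eqref{sys} we obtain
\begin{equation}\label{aux}
\dot p=kY-p,\qquad \dot D=(1-L)p-LD,\qquad \dot\gamma=k-L\gamma(\gamma-1).
\end{equation}
We can take the level $S$ as the independent variable. With a prime for $d/dS$,
\begin{equation}\label{lev}
pp'=kY-p,\qquad pY'=L(p+S-Y).
\end{equation}
Let $\mu>0$ be defined by $\mu+\mu^2/L=\Lambda f(1)$.

\begin{lem}\label{one}
For all $\Lambda,L>0$ there is exactly one maximal one-sided solution, up to translation, and it passes through all levels $S\in(0,\ell)$. At each level, $E$ and $Y$ are analytic in $(\Lambda,L)$. As $S\to0$,
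\begin{equation}\label{lim}
X:=\Big(\frac pS,\frac YS\Big)\to X^0:=\Big(\mu,\frac{L(1+\mu)}{L+\mu}\Big),\qquad \partial_\Lambda X\to\partial_\Lambda X^0 .
\end{equation}
\end{lem}

\begin{proof}
First we show that $X\to X^0$ for every one-sided solution. As $s\to-\infty$ we have $k\to\Lambda f(1)$. If $\gamma$ were at a fixed distance from $1+\mu/L$ at arbitrarily negative times, then by \eqref{aux} it would blow up or leave $[1,\infty)$ in backward time. So $\gamma\to1+\mu/L$ and $\dot E/E=k/\gamma\to\mu$. By dominated convergence,
\[
\frac SE=\int_0^\infty e^{-\tau}\frac{E(s-\tau)}{E(s)}\,d\tau\to\frac1{1+\mu}.
\]
This gives $X\to X^0$.

In the variable $\sigma=\ln S$, system \eqref{lev} reads
\[
\frac{dX_1}{d\sigma}=\frac{kX_2}{X_1}-1-X_1,\qquad
\frac{dX_2}{d\sigma}=L\,\frac{1+X_1-X_2}{X_1}-X_2 .
\]
For $k=\Lambda f(1)$ the point $X^0$ is an equilibrium. Its Jacobian $J$ has the negative eigenvalues $-(1+\mu)/\mu$ and $-(L+2\mu)/\mu$. Therefore $V=X-X^0$ is a solution tending to $0$ at $-\infty$ if and only if it solves
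\[
V(\sigma)=\int_{-\infty}^\sigma e^{J(\sigma-r)}R(V(r),r)\,dr
\]
in the space of continuous functions on $(-\infty,\sigma_0]$ that vanish at $-\infty$. The remainder $R$ is analytic in $(V,\Lambda,L)$. Both $R$ and $\partial_VR$ tend to $0$ as $V\to0$ and $r\to-\infty$. For $\sigma_0$ sufficiently negative, the uniform contraction principle gives a unique small solution, which is analytic in the parameters as an element of this space. This proves \eqref{lim}, as well as existence and uniqueness for small $S$.

System \eqref{lev} is regular while $p>0$. On compact subsets of $(0,\ell)$, the product $kY$ is bounded above and away from $0$, by \eqref{YS}. So $p$ can neither vanish nor blow up there, and the solution extends to $(0,\ell)$.
\end{proof}

Define the \emph{bifurcation function}
\[
\M(\Lambda,L)=\lim_{S\to\ell-}E-1 .
\]

\begin{lem}\label{bif}
The function $\M$ is continuous. A flame with speed $\Lambda^{-1/2}$ exists if and only if $\M(\Lambda,L)=0$, and it is then unique. With $F(S)=\int_0^S r f(1-r)\,dr$, at each level
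\begin{equation}\label{apr}
p^2\le2\Lambda\max(1,L)F(S),\qquad\text{and}\qquad E\le1\ \Rightarrow\ \Lambda\min(1,L)F(S)\le\tfrac32 .
\end{equation}
\end{lem}

\begin{proof}
Integrating \eqref{lev} gives $\frac12p^2+\int_0^Sp=\int_0^SkY$, and \eqref{apr} follows from \eqref{YS}. Next, $(p^2)'\le2kY\le C$ with $C$ locally uniform in the parameters. Thus for $S_1<S_2$,
\[
0\le E(S_2)-E(S_1)\le S_2-S_1+\sqrt{C(S_2-S_1)} .
\]
So the limit defining $\M$ is locally uniform, and $\M$ is continuous.

If $S$ reaches $\ell$ in finite time, then $E$ is constant afterwards. Hence $E(+\infty)=1+\M$ in all cases, and $S$, $Y$ have the same limit. By Lemma \ref{one}, the only candidate for a flame is this solution, and it is a flame exactly when $\M=0$.
\end{proof}

We now differentiate the one-sided solution with respect to $\Lambda$ \emph{at a fixed level} $S$. Put
\[
a=\Lambda\,\partial_\Lambda E,\qquad b=-\Lambda\,\partial_\Lambda Y,\qquad
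u=\frac ap,\qquad z=\frac bY,\qquad \alpha=\frac{kY}p,\qquad \delta=\frac DY .
\]
We regard these as functions of $s$ along the given solution. Differentiating $E'=kY/p$ and $Y'=L(E-Y)/p$ and multiplying by $p$, we obtain the variational equation
\begin{equation}\label{ab}
\dot a=kY(1-z-u),\qquad \dot b=L(Du-b).
\end{equation}
By \eqref{aux}, $\dot p=(\alpha-1)p$. Also $\dot Y=L(\gamma-1)Y$. Consequently
\begin{equation}\label{uz}
\dot u=u+\alpha(1-z-2u),\qquad \dot z=L(\delta u-\gamma z),\qquad \dot\delta=(1-L)\frac pY-L\gamma\delta .
\end{equation}
By \eqref{lim}, the limits at $s=-\infty$ are
\begin{equation}\label{ini}
u_0=\frac{L+\mu}{L+2\mu}\in\Big(\frac12,1\Big),\qquad
z_0=\frac{(1-L)\mu}{(1+\mu)(L+2\mu)},\qquad
\delta_0=\frac{(1-L)\mu}{L(1+\mu)} .
\end{equation}

The transversality condition that we need is $u>0$. It is easy for $L\ge1$. For $L<1$ the variables $u$ and $z$ form a negative feedback loop: $u$ raises $z$, and $z$ lowers $u$.

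\begin{lem}\label{easy}
If $L\ge1$, then $u>1/2$ everywhere. If $L<1$ and $u>0$ on $(-\infty,s_0]$, then $z>0$ and $a<E/2$ on this interval.
\end{lem}

\begin{proof}
Since $z$ is bounded near $-\infty$, variation of constants in \eqref{uz} shows that $z$ has the sign of $1-L$ as long as $u>0$. If $L\ge1$, then at a first point where $u=1/2$ we would have $\dot u=1/2-\alpha z>0$, which is impossible.

Let $L<1$. At $-\infty$ the ratio $a/E$ tends to $u_0\mu/(1+\mu)$. This is less than $1/2$, because $\mu L<L+2\mu$. At a first point where $a=E/2$ we would have $u=E/(2p)>1/2$. Then $\dot a<\dot E/2$ by \eqref{ab}, which is impossible.
\end{proof}

\section{Sign of the variation under hypotheses (L) and (I)}\label{S4}

In this section $L<1$. Put
\[
\rho=\frac{L}{1-L}\,\delta>0 .
\]
By \eqref{sys} and \eqref{aux}, the function $\bar Y=(1-\rho)Y=Y-LD/(1-L)$ satisfies $\dot{\bar Y}=Y-\bar Y$. Hence
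\[
\bar Y(s)=\int_0^\infty e^{-\tau}Y(s-\tau)\,d\tau>0,
\]
and so $\rho<1$. Since $k$ is nonincreasing,
\[
p(s)=\int_0^\infty e^{-\tau}(kY)(s-\tau)\,d\tau\ge k(s)\bar Y(s).
\]
In other words,
\begin{equation}\label{mono}
\alpha(1-\rho)\le1 .
\end{equation}

\subsection{The case of hypothesis (L)}
The threshold $1/2$ enters through the following lemma.

\begin{lem}\label{ker}
If $1/2\le L<1$, then $\rho^2\le p/E$ and $\alpha\le2L\gamma$.
\end{lem}

\begin{proof}
Since $1-L\le L$, for $\tau>0$ we have
\[
\frac{\sinh((1-L)\tau/2)}{1-L}\le\frac{\sinh(L\tau/2)}{L}.
\]
Multiplying by $2Le^{-(1+L)\tau/2}$ gives
\[
\frac L{1-L}\big(e^{-L\tau}-e^{-\tau}\big)\le e^{-\tau/2}\big(1-e^{-L\tau}\big).
\]
The two factors on the right are monotone in opposite directions. Take the mean, and use \eqref{rep} and Chebyshev's integral inequality:
\[
\frac{\rho Y}E\le\langle e^{-\tau/2}\rangle\,\langle1-e^{-L\tau}\rangle=\langle e^{-\tau/2}\rangle\frac YE .
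\]
Thus $\rho\le\langle e^{-\tau/2}\rangle$. By the Cauchy--Schwarz inequality, $\rho^2\le\langle e^{-\tau}\rangle=p/E$. By concavity and $2L\ge1$,
\[
1-\rho\ge\langle1-e^{-\tau/2}\rangle\ge\frac1{2L}\langle1-e^{-L\tau}\rangle=\frac1{2L\gamma}.
\]
Now \eqref{mono} gives $\alpha\le2L\gamma$.
\end{proof}

\begin{pro}\label{PL}
If $1/2\le L<1$, then $u>1/128$ at all levels, for every $\Lambda>0$.
\end{pro}

\begin{proof}
Put
\[
\Gamma=z+L\delta u,\qquad \xi=\sqrt u,\qquad C=\sqrt2\,(1-L)\le1/\sqrt2 .
\]
We show that the inequalities
\begin{equation}\label{reg}
u>\frac1{128},\qquad \Gamma<\frac78+C\xi
\end{equation}
hold everywhere. They hold near $-\infty$, since \eqref{ini} gives $z_0<1/4$ and $L\delta_0u_0<1/2$. Suppose that one of them fails for the first time at some point. There both hold in the weak sense, and Lemma \ref{easy} gives $a<E/2$.

\medskip\noindent
\emph{Case 1: $u=1/128$.} Then $z\le\Gamma\le7/8+1/16$. By \eqref{uz},
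\[
\dot u\ge u+\alpha\Big(\frac1{16}-\frac1{64}\Big)>0,
\]
a contradiction.

\medskip\noindent
\emph{Case 2: $\Gamma=7/8+C\xi$.} Put $\omega=\sqrt2\,\rho\,\xi$, so that $2L\delta\xi=C\omega$. By Lemma \ref{ker},
\[
\omega^2=2\rho^2u\le 2a/E<1 .
\]
From \eqref{uz},
\begin{align*}
\dot\Gamma&=2L(1-\alpha)\delta u-L\gamma\Gamma+L(1-L)\frac aY+L\alpha\delta(1-z),\\
\dot\xi&=\Big(\frac12-\alpha\Big)\xi+\frac{\alpha(1-z)}{2\xi}.
\end{align*}
Therefore
\begin{equation}\label{key}
\dot\Gamma-C\dot\xi=C(1-\omega)\Big[(\alpha-1)\xi+\frac{\alpha(z-1)}{2\xi}\Big]
+\Big\{\frac{C\xi}2-L\gamma\Gamma+L(1-L)\frac aY\Big\}.
\end{equation}

We estimate the square bracket first. By \eqref{mono}, $(\alpha-1)\xi\le\alpha\rho\xi=\alpha\omega/\sqrt2$. Also $z-1\le\Gamma-1<C\xi$. So the square bracket is at most $\alpha(\omega+\frac12)/\sqrt2$. Using Lemma \ref{ker} again, the first term of \eqref{key} is at most
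\[
\frac\alpha2(1-\omega)\Big(\omega+\frac12\Big)\le\frac9{32}\,\alpha\le\frac9{16}L\gamma .
\]
In the braces we use $L\gamma\ge1/2$, $1-L\le1/2$ and $a/Y\le\gamma/2$. Their content is at most
\[
C\xi\Big(\frac12-L\gamma\Big)-\frac78L\gamma+\frac14L\gamma\le-\frac58L\gamma .
\]
Hence $\dot\Gamma-C\dot\xi\le-L\gamma/16<0$. This is impossible at a first point of equality.
\end{proof}

\subsection{The case of hypothesis (I)}
Here $L\in(0,1)$ is arbitrary. If $p$ has a positive limit as $S\to\ell$, we include the level $\ell$ by continuity.

\begin{pro}\label{PI}
Suppose that $p\ge S$ at some level $S_*\in(0,\ell]$. Then $u>1/12$ and $0<z<5/6$ at all levels $S<S_*$.
\end{pro}

\begin{proof}
Let $s_*$ be the time at which $S=S_*$. We first prove that
\begin{equation}\label{Dp}
3D<5p\qquad\text{for } s<s_* .
\end{equation}
Since $k$ is nonincreasing, $(-\infty,s_*)$ consists of an initial interval on which $k\ge1+1/L$, followed by an interval on which $k<1+1/L$. Either may be empty.

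Suppose that the first interval is not empty. Then $\mu\ge1$, and $D/p\to(1-L)/(L+\mu)<1$ at $-\infty$. At a first point of this interval where $3D=5p$, the inequality $\rho<1$ would give
\[
kY>\frac1L\cdot\frac{LD}{1-L}>\frac53\,p .
\]
By \eqref{aux} we would get $5\dot p-3\dot D=5kY-8(1-L)p>0$, which is impossible.

Now let $s$ belong to the second interval. Define $\nu>0$ by $\nu+\nu^2/L=k(s)$, so that $\nu<1$ and $\nu\le\mu$. On $(-\infty,s]$ we have $\dot\gamma\ge k(s)-L\gamma(\gamma-1)$, and $\gamma(-\infty)\ge1+\nu/L$. Hence $\gamma(s)\ge1+\nu/L$, and $\dot E/E=k/\gamma\le\nu<1$ at $s$. Thus, on the second interval,
\[
\frac d{ds}(p-S)=\dot E-2p<E-2p=-(p-S).
\]
If $p-S$ were negative at some point there, it would still be negative at $s_*$. So $p\ge S>D$ on the second interval, and \eqref{Dp} is proved.

As long as $u>0$, Lemma \ref{easy} and \eqref{Dp} give $z>0$ and
\[
\frac{\delta u}\gamma=\frac Dp\cdot\frac aE<\frac56 .
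\]
Since $z_0<1/2$, equation \eqref{uz} keeps $z$ below $5/6$. At a first point where $u=1/12$ we would then have $\dot u\ge u>0$, which is impossible.
\end{proof}

\section{Proofs of the theorems}\label{S5}

\subsection{Local and global continuation: proof of Theorem \ref{T1}}\label{S51}
Let $\theta>0$. By \eqref{apr}, $\M<0$ for small $\Lambda$ and $\M>0$ for large $\Lambda$, locally uniformly in $L$. So flames exist, and their speeds stay in a compact subset of $(0,\infty)$ when $L$ does.

At a zero of $\M$ we have $p=\theta>0$ at the level $\ell$. Hence \eqref{lev} is regular up to this level, $\M$ is analytic near the zero, and
\[
\Lambda\,\partial_\Lambda\M=a(\ell)=\theta\,u(\ell).
\]
This number is positive. For $L\ge1$ this follows from Lemma \ref{easy}, and for $1/2\le L<1$ from Proposition \ref{PL}. Under {\bf (I)} with $L<1$ it follows from Proposition \ref{PI}, because $p=\theta\ge\ell$ at the level $\ell$.

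By the implicit function theorem, each flame continues to a local analytic branch $\Lambda=\Lambda(L)$. Since $\M(\cdot,L)$ crosses zero upwards at each of its zeros, it has only one zero. The local branches therefore join into a single analytic branch, which passes through the classical flame at $L=1$ and contains all flames in the stated range. \qed

\subsection{Rates without ignition temperature: proof of Theorem \ref{T2}}
Now $\ell=1$, and $\M\ge0$ because $E>S$.

\begin{lem}\label{bar}
Let $\theta=0$, $L>0$, $\sigma\in(0,1)$ and $T_1\in(0,1]$. Suppose that $\Lambda f(T)<\sigma(1-\sigma)T$ on $(0,T_1]$, and that $1-E>\sigma T$ at $T=T_1$. Then $\M=0$.
\end{lem}

\begin{proof}
At a first level with $0<T<T_1$ and $1-E=\sigma T$, we would have $p=(1-\sigma)T$ and $Y\le1$. Then $E'=kY/p<\sigma$, so $(1-E-\sigma T)'>0$, which is impossible. Hence $E<1$ at all levels.
\end{proof}

Taking $\sigma=1/2$ and $T_1=1$, we see that $\M=0$ for all small $\Lambda$. By \eqref{apr}, $\M>0$ for large $\Lambda$. Under {\bf (L)}, Lemma \ref{easy} and Proposition \ref{PL} show that $E$ increases with $\Lambda$ at every level. So $\M(\cdot,L)$ is continuous, nonnegative and nondecreasing, and its zero set is an interval $(0,\Lambda_*]$. Lemma \ref{bif} gives the theorem with $c_*=\Lambda_*^{-1/2}$. \qed

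\subsection{The Arrhenius law: proof of Theorem \ref{TA}}
Fix $L<1/2$ and $h$. Constants may depend on these numbers, but not on $Z$. We use the one-sided solution for the uncut rate,
\[
k=\Lambda g(S),\qquad g(S)=\exp\Big(-\frac{ZS}{1-hS}\Big),\qquad 0<S<1 .
\]
Up to the level $1-\theta$, it coincides with the solution for the cut-off $\theta$.

\begin{lem}\label{out}
Let $Z$ be large. Suppose that $9/10\le E\le1$ and $p\ge e^{-Z/12}$ at some level $S_0\in[1/3,1)$. Then $\Lambda\le CZ^2$ and $a(S_0)\ge1/40$.
\end{lem}

\begin{proof}
We have $g\ge e^{-2}$ on $[0,1/Z]$, so \eqref{apr} gives $\Lambda\le CZ^2$. Put $\varepsilon=e^{-Z/12}$. On $[1/3,S_0]$ we have $k\le CZ^2\varepsilon^4<\varepsilon$. By \eqref{lev}, $p'<0$ wherever $p\ge\varepsilon$ in this interval. Going backwards from $S_0$, we conclude that $p\ge\varepsilon$ on all of it.

It follows that $E'\le CZ^2\varepsilon^3$ there. So $E\ge2/3$, that is $p\ge S$, at the level $1/3$. By Proposition \ref{PI} and Lemma \ref{easy}, at this level $1/36\le a\le1/2$ and $0\le b\le1$.

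As long as $|a|\le1$ on $[1/3,S_0]$, we have $|u|\le1/\varepsilon$, and hence $|b|\le1/\varepsilon$ by \eqref{ab}. Then
\[
|a'|=\frac kp\,|Y-b-Yu|\le3CZ^2\varepsilon^2 .
\]
The right side tends to $0$ as $Z\to\infty$, which proves the lemma.
\end{proof}

\emph{Part (a).} For $\theta\ge1/2$ use Theorem \ref{T1}. For $e^{-Z/12}\le\theta<1/2$, Lemma \ref{out} applies to every flame with $S_0=1-\theta$. So $\partial_\Lambda\M>0$ at every zero of $\M$, and we conclude as in Subsection \ref{S51}.

\medskip
\emph{Part (b).} Since $g$ is bounded away from zero, \eqref{lev} shows that $p$ is bounded away from zero near $S=1$. So $E$ takes the value $1$ at a unique level $1-\Theta(\Lambda)<1$, and $p=\Theta(\Lambda)$ there. For the cut-off $\theta$, the sign of $\M$ is that of $\Theta(\Lambda)-\theta$. It suffices to find
\begin{equation}\label{goal}
\Lambda_1<\Lambda_2\qquad\text{with}\qquad\Theta(\Lambda_1)>\Theta(\Lambda_2).
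\end{equation}
Indeed, for $\theta$ between these two values, $\M$ is negative for small $\Lambda$, positive at $\Lambda_1$, negative at $\Lambda_2$ and positive for large $\Lambda$.

\medskip\noindent
\emph{Step 1: choice of $\Lambda_1$ and $\Lambda_2$.} Let $\mathcal E(\Lambda)$ be the value of $E$ at the level $1-1/Z$, and let
\[
I=\Big\{\Lambda:\ 1-\frac1{2Z}\le\mathcal E(\Lambda)\le1\Big\}.
\]
For $\Lambda\in I$ we have $p\ge1/(2Z)$ at that level. Also $p\le\Lambda$, since $\dot p=kY-p$ and $kY\le\Lambda$. Together with Lemma \ref{out}, this gives
\begin{equation}\label{onI}
\frac1{2Z}\le\Lambda\le CZ^2,\qquad \Lambda\,\frac{d\mathcal E}{d\Lambda}\ge\frac1{40}\qquad\text{on } I .
\end{equation}
By \eqref{apr}, $\mathcal E\to1-1/Z$ as $\Lambda\to0$, and $\mathcal E>1$ for large $\Lambda$. Hence $I$ is an interval $[\Lambda_-,\Lambda_+]$, on which $\mathcal E$ increases from $1-1/(2Z)$ to $1$.

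Put $s=0$ at the level $1-1/Z$. Let $t(\Lambda)\ge0$ be the time at which $E=1$; it is continuous on $I$. Set $\eta=g(1)=e^{-Z/(1-h)}$. Since $|g'/g|\le CZ$,
\begin{equation}\label{cold}
g=\eta\,(1+O(ZT))\qquad\text{for } 0\le T\le1/Z .
\end{equation}
In particular $\dot E\le CZ^2\eta$ on $[0,t(\Lambda)]$. So $t(\Lambda_-)\ge(2CZ^3\eta)^{-1}$, while $t(\Lambda_+)=0$.

\emph{Because $L<1/2$}, we can fix a number $\kappa$ with
\[
\frac L{1-L}<\kappa<1 .
\]
Put $t_2=(\kappa/L)\ln(1/\eta)$ and $t_1=2t_2$. These times are $O(Z)$. By the intermediate value theorem, there are $\Lambda_1<\Lambda_2$ in $I$ with $t(\Lambda_j)=t_j$.

\medskip\noindent
\emph{Step 2: expansion of $\Theta(\Lambda_j)$.} We write $O^*(r)$ for a quantity bounded by $r$ times a fixed power of $Z$. For $\Lambda=\Lambda_j$ we have $1-E=O^*(\eta)$ on $[0,t_j]$. At $s=0$ this and \eqref{onI} give
\begin{equation}\label{close}
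\Lambda_2/\Lambda_1=1+O^*(\eta).
\end{equation}
Solving the last two equations of \eqref{sys} on $[0,t_j]$, we get
\[
T=Z^{-1}e^{-s}+O^*(\eta),\qquad Y=1-y_je^{-Ls}+O^*(\eta).
\]
Here $y_j=1-Y(0)$ lies in $[1/Z,1]$, because $Y\le S$. By \eqref{cold},
\[
kY=\Lambda_j\eta\,\big[1-y_je^{-Ls}+O^*(e^{-s}+\eta)\big].
\]
We insert this in
\[
\Theta(\Lambda_j)=p(t_j)=p(0)e^{-t_j}+\int_0^{t_j}e^{-(t_j-s)}kY\,ds
\]
and use the lower bound for $\Lambda_j$ in \eqref{onI}. The result is
\[
\Theta(\Lambda_j)=\Lambda_j\eta\,\Big[1-\frac{y_j}{1-L}\,e^{-Lt_j}+O^*\Big(\eta+\frac{e^{-t_j}}\eta\Big)\Big].
\]
Now $e^{-Lt_2}=\eta^\kappa$, $e^{-Lt_1}=\eta^{2\kappa}$ and $e^{-t_j}/\eta\le\eta^{\kappa/L-1}$. By the choice of $\kappa$,
\[
\kappa':=\min\{1,\ 2\kappa,\ \kappa/L-1\}>\kappa .
\]
Together with \eqref{close}, this yields
\[
\frac{\Theta(\Lambda_1)}{\Theta(\Lambda_2)}\ge1+\frac{\eta^\kappa}Z-O^*(\eta^{\kappa'}).
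\]
Since $\eta$ is exponentially small in $Z$, the right side exceeds $1$ for large $Z$. This proves \eqref{goal}. \qed

\subsection{Smooth examples: proof of Theorem \ref{T3}}
Fix $h$, a large $Z$, and $\Lambda_1<\Lambda_2$ as in \eqref{goal}. Choose $\theta_0$ with $\Theta(\Lambda_2)<\theta_0<\Theta(\Lambda_1)$. For small $\varepsilon>0$, let $f$ be a nonnegative, nondecreasing $C^\infty$ function that equals the uncut Arrhenius rate on $[\theta_0,\infty)$ and has one of the following properties:
\begin{itemize}
\item[(i)] $f$ vanishes exactly on $[0,\theta_0-\varepsilon]$;
\item[(ii)] $0<f(T)\le\varepsilon T$ on $(0,\theta_0-\varepsilon]$.
\end{itemize}
The one-sided solutions are unchanged for $T\ge\theta_0$. Hence $\M(\Lambda_1,L)>0$ in both cases.

For $\Lambda=\Lambda_2$, at $T=\theta_0$ we have $p>0$ and $1-E=2\sigma\theta_0$, with some $\sigma\in(0,1/2)$ independent of $\varepsilon$. Since $p'\ge-1$, the derivative $E'=kY/p$ is bounded for $\theta_0-\varepsilon\le T\le\theta_0$, uniformly in small $\varepsilon$. So $1-E>\sigma T$ at $T=\theta_0-\varepsilon$ when $\varepsilon$ is small.

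In case (i) this means that $\M(\Lambda_2,L)<0$. As before, $\M(\cdot,L)$ then has at least three zeros.

In case (ii), take $\varepsilon$ so small that $\Lambda_2\varepsilon<\sigma(1-\sigma)$. Lemma \ref{bar} gives $\M(\Lambda_2,L)=0$. It also gives $\M=0$ for all small $\Lambda$. Thus $\Lambda_2^{-1/2}$ and all large numbers are flame speeds, while the intermediate value $\Lambda_1^{-1/2}$ is not. \qed

\end{document}
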